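\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Ballistic Transport without Floquet Theory]{Ballistic Transport for Periodic Block Jacobi Matrices and the XY Chain without Floquet Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik, Lukic and Yessen proved that a periodic block Jacobi matrix has an asymptotic velocity operator with trivial kernel, and that the norm of this operator bounds the Lieb-Robinson velocity of the periodic anisotropic XY chain from below. We give a short proof of both results which uses neither the Fourier transform nor eigenvalue perturbation theory. The matrix and the shift by one period satisfy a polynomial equation. Commuting this equation with the position operator yields the existence and the injectivity of the asymptotic velocity in one step.
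\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a quantum spin chain with bounded short-range interactions, the effect of a local perturbation is exponentially small outside a light cone. This is the Lieb-Robinson bound \cite{LR72}. It does not say how narrow the cone can be made, and the answer depends on the model. For the isotropic XY chain in a suitable random field, Hamza, Sims and Stolz \cite{HSS12} showed that the velocity can be taken to be zero after averaging over the disorder. For periodic XY chains, Damanik, Lukic and Yessen \cite{DLY15} showed that it is bounded away from zero, as a consequence of a theorem on ballistic transport for periodic block Jacobi matrices. The purpose of this paper is to give a simpler proof of that theorem and of its consequence for the spin chain.

We first fix the setting and state the two results. On an interval $\Lambda=[\ell,r]\cap\Z$, the anisotropic XY chain is the operator
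\begin{equation}\label{eq:ham}
H^{(\Lambda)}=\sum_{j=\ell}^{r-1}\mu_j\bigl[(1+\gamma_j)\sigma^x_j\sigma^x_{j+1}+(1-\gamma_j)\sigma^y_j\sigma^y_{j+1}\bigr]+\sum_{j=\ell}^{r}\nu_j\sigma^z_j
\end{equation}
on $\bigotimes_{j\in\Lambda}\C^2$, where $\sigma^x_j,\sigma^y_j,\sigma^z_j$ are the Pauli matrices at the site $j$. Observables evolve by $\tau_t(A)=e^{itH^{(\Lambda)}}Ae^{-itH^{(\Lambda)}}$. We say that a \emph{Lieb-Robinson bound with velocity $v\ge0$} holds if there are $C,\eta>0$ such that
\begin{equation}\label{eq:lr}
\norm{[\tau_t(A),B]}\le C\norm{A}\norm{B}e^{-\eta(d(I_1,I_2)-v\abs{t})}
\end{equation}
for all sufficiently long $\Lambda$, all $t\in\R$, and all observables $A,B$ supported in disjoint intervals $I_1,I_2\subset\Lambda$. When the coefficients are bounded, such a bound holds for some $v$ \cite{LR72,NS09}.

\begin{thm}[{\cite[Theorems 1.3 and 3.7]{DLY15}}]\label{thm:xy}
Let $\mu_j\in\R\setminus\{0\}$, $\gamma_j\in\R\setminus\{\pm1\}$ and $\nu_j\in\R$ be periodic in $j$. Then there is $v_0>0$ such that every Lieb-Robinson bound for \eqref{eq:ham} has velocity $v\ge v_0$. One can take $v_0=\norm{Q}$, where $Q$ is the operator that Theorem~\ref{thm:ballistic} assigns to the one-particle Hamiltonian \eqref{eq:M} of the chain.
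\end{thm}

The one-particle Hamiltonian is a block Jacobi matrix, that is, an operator on $\ell^2(\Z)^m=\ell^2(\Z;\C^m)$ given by
\[
(Ju)_n=a_{n-1}^*u_{n-1}+b_nu_n+a_nu_{n+1},
\]
with invertible $m\times m$ matrices $a_n$ and Hermitian $m\times m$ matrices $b_n$. It is $q$-periodic if $a_{n+q}=a_n$ and $b_{n+q}=b_n$ for all $n$. Let $(Xu)_n=nu_n$ be the position operator, on its maximal domain $D(X)$. We write $\psi(t)=e^{-itJ}\psi$ for the evolution of a vector and $T(t)=e^{itJ}Te^{-itJ}$ for that of an operator. The transport exponents $\beta^+_\psi(p)$ and $\beta^-_\psi(p)$ are the upper and lower limits, as $t\to\infty$, of
\[
\frac{\log\langle\psi(t),\abs{X}^p\psi(t)\rangle}{p\log t}.
\]

\begin{thm}[{\cite[Theorem 1.6]{DLY15}}]\label{thm:ballistic}
For every periodic block Jacobi matrix $J$ there is a bounded self-adjoint operator $Q$ with the following properties.
\begin{enumerate}[{\rm (a)}]
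\item $\Ker Q=\{0\}$, and $t^{-1}X(t)\psi\to Q\psi$ as $t\to\infty$ for all $\psi\in D(X)$.
\item $f(t^{-1}X(t))\to f(Q)$ strongly for all bounded continuous $f:\R\to\R$.
\item $\beta^\pm_\psi(p)=1$ for all $p>0$ and all exponentially decaying $\psi\neq0$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:ballistic} goes back to work of Asch and Knauf \cite{AK98} on continuum Schr\"odinger operators; see \cite{DMY26} for a survey. Fillman \cite{F20} gave a short exposition of the argument of \cite{AK98,DLY15} for Jacobi operators on $\Z^d$. Boutet de Monvel and Sabri \cite{BS22} treated periodic graphs and higher moments by differentiating the Floquet expansion of the propagator. All of these proofs decompose the operator into Floquet fibers, invoke analytic perturbation theory for the eigenvalues and eigenprojections of the fibers, identify $Q$ with the derivatives of the band functions, and use that these derivatives vanish only on a null set.

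The proof given here needs none of these steps. Let $S$ be the shift by one period. A dimension count gives a nonzero polynomial $F(x,y)$ with $F(J,S)=0$. If $F$ has least degree, B\'ezout's identity shows that $F_x(J,S)$ and $F_y(J,S)$ have dense range, where the subscripts denote partial derivatives. Commuting $F(J,S)=0$ with $X$ and averaging in time, we arrive at
\begin{equation}\label{eq:Q}
Q\,F_x(J,S)=iq\,S\,F_y(J,S).
\end{equation}
The dense range of $F_x(J,S)$ gives the existence of $Q$, and the dense range of $F_y(J,S)$ gives its injectivity.

Polynomial relations between commuting operators are classical. They originate with Burchnall and Chaundy \cite{BC23}, counting dimensions is a familiar way to obtain them (compare \cite{A58}), and the resulting curve for a periodic difference operator is studied in \cite{vMM79}. Formula \eqref{eq:Q} is an operator version of implicit differentiation along that curve. What appears to be new is that the relation can replace the Floquet analysis altogether. Lemma~\ref{lem:heis} and the passage from (a) to (b) are also part of the argument in \cite{DLY15}.

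Theorem~\ref{thm:ballistic} is proved in Section~\ref{sec:ballistic}, and Theorem~\ref{thm:xy} in Section~\ref{sec:xy}. Only textbook algebra and functional analysis are assumed.

\section{Ballistic Transport for Periodic Block Jacobi Matrices}\label{sec:ballistic}

Fix a $q$-periodic block Jacobi matrix $J$, and define bounded operators $S$ and $P$ by
\[
(Su)_n=u_{n-q},\qquad (Pu)_n=-ia_{n-1}^*u_{n-1}+ia_nu_{n+1}.
\]
Then $P$ is self-adjoint, and $S$ is unitary and commutes with $J$ and $P$. Both $J$ and $S$ preserve $D(X)$, and on this domain
\begin{equation}\label{eq:comm}
i[J,X]=P,\qquad i[S,X]=-iqS.
\end{equation}
We need two lemmas. The first is the Heisenberg equation of motion for $X$.

\begin{lemma}\label{lem:heis}
For all $t\in\R$ we have $D(X(t))=D(X)$ and
\[
X(t)\psi=X\psi+\int_0^tP(s)\psi\,ds,\qquad\psi\in D(X).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $J$ is bounded on $D(X)$ with the graph norm, so the exponential series for $e^{-itJ}$ converges on that space too. Hence $e^{-itJ}$ maps $D(X)$ onto itself, and $X(t)\psi$ is differentiable with derivative $e^{itJ}\,i[J,X]\,e^{-itJ}\psi=P(t)\psi$.
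\end{proof}

The second lemma supplies the polynomial.

\begin{lemma}\label{lem:poly}
There is $F\in\C[x,y]$ such that $F(J,S)=0$ and both $F_x(J,S)$ and $F_y(J,S)$ have dense range.
\end{lemma}

\begin{proof}
Neither $S$ nor $J$ has an eigenvalue. For an eigenvector $u$ of $S$, the sequence $\abs{u_n}$ would be periodic, which is impossible in $\ell^2$. A solution of $Ju=\lambda u$ is determined by $u_0$ and $u_1$, because the $a_n$ are invertible. Thus $\Ker(J-\lambda)$ is finite dimensional and $S$-invariant. It contains no eigenvector of $S$, so it is $\{0\}$.

Next, consider the $(N+1)^2$ operators $J^jS^k$ with $0\le j,k\le N$. They commute with $S$, and their blocks vanish at distance greater than $(q+1)N$ from the diagonal. An operator with these two properties is determined by $q$ consecutive block rows, so such operators form a space of dimension at most $qm^2(2(q+1)N+1)$. For large $N$, the $J^jS^k$ are therefore linearly dependent.

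Let $F$ be a nonzero polynomial of least total degree with $F(J,S)=0$. Every polynomial in $J$ and $S$ is a normal operator, since $J$, $S$ and $S^*$ commute. It follows that $F$ is square-free. Indeed, if $F=G^2K$ with $G$ nonconstant, then $(GK)(J,S)$ is normal with square zero, hence zero, contrary to minimality.

By Gauss's lemma, $F$ is also square-free as a polynomial in $y$ over the field $\C(x)$, so it is coprime to $F_y$ in $\C(x)[y]$. Clearing denominators in B\'ezout's identity, we get
\[
UF+VF_y=g(x),\qquad U,V\in\C[x,y],\quad 0\ne g\in\C[x].
\]
Thus $V(J,S)F_y(J,S)=g(J)$, and $g(J)$ is injective because $J$ has no eigenvalues. So $F_y(J,S)$ is injective and, being normal, has dense range. Exchanging $(x,J)$ with $(y,S)$ gives the same conclusion for $F_x(J,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballistic}]
(a) For $t>0$ let $Q_t=\frac1t\int_0^tP(s)\,ds$. These operators are self-adjoint, with $\norm{Q_t}\le\norm{P}$. They commute with $J$ up to a small error, since
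\begin{equation}\label{eq:almost}
i[J,Q_t]=\frac1t\int_0^t\frac{d}{ds}P(s)\,ds=\frac{P(t)-P}{t}.
\end{equation}
Take $F=\sum_{j,k}c_{jk}x^jy^k$ from Lemma~\ref{lem:poly}, and apply $i[\,\cdot\,,X]$ to $F(J,S)=0$. The Leibniz rule and \eqref{eq:comm} give
\[
\sum_{j,k}c_{jk}\sum_{l=0}^{j-1}J^lPJ^{j-1-l}S^k=iq\,SF_y(J,S),
\]
first on $D(X)$ and then, by boundedness, everywhere. Conjugate this identity by $e^{isJ}$ and average over $s\in[0,t]$. The only effect is to replace $P$ by $Q_t$. By \eqref{eq:almost}, moving $Q_t$ to the left of $J^l$ costs $O(1/t)$ in norm. Therefore
\[
\norm{Q_tF_x(J,S)-iq\,SF_y(J,S)}=O(1/t).
\]
So the uniformly bounded family $Q_t$ converges on the dense subspace $\Ran F_x(J,S)$. It follows that $Q_t$ converges strongly to a bounded self-adjoint operator $Q$, which satisfies \eqref{eq:Q}. The right side of \eqref{eq:Q} has dense range, so $\Ker Q=(\Ran Q)^\perp=\{0\}$. Finally, Lemma~\ref{lem:heis} gives
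\[
t^{-1}X(t)\psi=t^{-1}X\psi+Q_t\psi\to Q\psi,\qquad\psi\in D(X).
\]

(b) If self-adjoint operators $T_n$ and $T$ have a common core on which $T_n\psi\to T\psi$, then $f(T_n)\to f(T)$ strongly for every bounded continuous $f$ \cite[Theorems VIII.25(a) and VIII.20(b)]{RS1}. By (a), this applies to $t_n^{-1}X(t_n)$ and $Q$, with the core $D(X)$, for any sequence $t_n\to\infty$.

(c) Assume $\norm{\psi}=1$, and let $\rho_t$ be the spectral measure of $\psi$ for $t^{-1}X(t)$. Choose $\epsilon>0$ so that $\norm{\psi}_\epsilon:=\Vert e^{\epsilon\abs{X}}\psi\Vert$ is finite. Being block tridiagonal with bounded entries, $J$ is bounded in this weighted norm, say by $c$. Hence $\norm{\psi(t)}_\epsilon\le e^{ct}\norm{\psi}_\epsilon$, and for $t\ge1$ Jensen's inequality gives
\[
\int e^{2\epsilon\abs{\xi}}\,d\rho_t(\xi)=\sum_ne^{2\epsilon\abs{n}/t}\abs{\psi(t)_n}^2\le\norm{\psi(t)}_\epsilon^{2/t}\le e^{2c}\norm{\psi}_\epsilon^2.
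\]
Thus $\abs{\xi}^p$ is uniformly integrable with respect to the $\rho_t$. By (b), these measures converge weakly to the spectral measure of $\psi$ for $Q$. Consequently,
\[
t^{-p}\langle\psi(t),\abs{X}^p\psi(t)\rangle=\int\abs{\xi}^p\,d\rho_t(\xi)\longrightarrow\langle\psi,\abs{Q}^p\psi\rangle .
\]
The limit is finite, and it is positive because $\Ker Q=\{0\}$. Hence $\beta^\pm_\psi(p)=1$.
\end{proof}

\begin{remark}
For the discrete Laplacian $J=S+S^{-1}$ we have $F=y^2-xy+1$, and \eqref{eq:Q} gives $Q=i(S^{-1}-S)=P$. In general, $S$ acts as $e^{-i\theta}$ in the Floquet fiber with parameter $\theta$, so each band function satisfies $F(\lambda(\theta),e^{-i\theta})=0$. Differentiating, we see that \eqref{eq:Q} agrees with the description of $Q$ in \cite{DLY15} as multiplication by $q\lambda'(\theta)$ on each band.
\end{remark}

\section{The Anisotropic XY Chain}\label{sec:xy}

This section derives Theorem~\ref{thm:xy} from Theorem~\ref{thm:ballistic}(a). As in \cite{DLY15} (see also \cite{K16}), the plan is to transfer the Lieb-Robinson bound to the one-particle propagator.

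\subsection{Reduction to a Block Jacobi Matrix}

We recall the Jordan-Wigner transformation \cite{LSM61,HSS12}, in its Majorana form. For $j\in\Lambda=[\ell,r]\cap\Z$ put
\[
w_{j,1}=\sigma^z_\ell\cdots\sigma^z_{j-1}\sigma^x_j,\qquad w_{j,2}=\sigma^z_\ell\cdots\sigma^z_{j-1}\sigma^y_j.
\]
These are pairwise anticommuting self-adjoint unitaries, and
\[
\sigma^z_j=-iw_{j,1}w_{j,2},\qquad\sigma^x_j\sigma^x_{j+1}=-iw_{j,2}w_{j+1,1},\qquad\sigma^y_j\sigma^y_{j+1}=iw_{j,1}w_{j+1,2}.
\]
The one-particle Hamiltonian $M$ is the block Jacobi matrix on $\ell^2(\Z)^2$ with
\begin{equation}\label{eq:M}
a_j=2i\mu_j\begin{pmatrix}0&1-\gamma_j\\-1-\gamma_j&0\end{pmatrix},\qquad b_j=2i\nu_j\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Its entries are purely imaginary, so it is antisymmetric. Let $M^{(\Lambda)}$ be its compression to $\Lambda$, and let $\alpha,\beta$ run over $\Lambda\times\{1,2\}$. The identities above show that $H^{(\Lambda)}=\frac14\sum_{\alpha,\beta}M^{(\Lambda)}_{\alpha\beta}w_\alpha w_\beta$. The anticommutation relations then give $[H^{(\Lambda)},w_\alpha]=-\sum_\beta M^{(\Lambda)}_{\alpha\beta}w_\beta$, and so
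\begin{equation}\label{eq:evol}
\tau_t(w_\alpha)=\sum_\beta\bigl(e^{-itM^{(\Lambda)}}\bigr)_{\alpha\beta}\,w_\beta ,
\end{equation}
with real coefficients.

\begin{remark}
Conjugating each block of $M$ by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$ produces the one-particle Hamiltonian used in \cite{DLY15}. This change of basis commutes with $X$, so our $v_0=\norm{Q}$ is the same number as theirs.
\end{remark}

\subsection{The Lower Bound on the Lieb-Robinson Velocity}

The next lemma rests on an exact formula for the norm of a commutator. A similar computation for the transverse-field Ising chain appears in \cite{ML25}.

\begin{lemma}\label{lem:cone}
Suppose that $\mu_j,\gamma_j,\nu_j$ are bounded and that \eqref{eq:lr} holds. If the indices $\alpha$ and $\beta$ belong to sites $j\ne k$, then
\[
\bigl|(e^{-itM})_{\alpha\beta}\bigr|\le\frac C2\,e^{-\eta(\abs{j-k}-v\abs{t})}\qquad\text{for all }t\in\R.
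\]
\end{lemma}

\begin{proof}
Since $(e^{-itM})^*=e^{itM}$, we may assume $j<k$. Take a long interval $\Lambda$ containing $j$ and $k$, and let $u_1,u_2\in\R$ be the coefficients of $w_{k,1},w_{k,2}$ in \eqref{eq:evol}. The operator $\sigma^z_k$ anticommutes with $w_{k,1}$ and $w_{k,2}$ and commutes with all the other $w$'s. Hence
\[
[\tau_t(w_\alpha),\sigma^z_k]=2(u_1w_{k,1}+u_2w_{k,2})\sigma^z_k.
\]
The self-adjoint operator in parentheses has square $u_1^2+u_2^2$, so the commutator has norm $2(u_1^2+u_2^2)^{1/2}$. As $w_\alpha$ is supported in $[\ell,j]$, the bound \eqref{eq:lr} gives the claim with $M^{(\Lambda)}$ in place of $M$. Now let $\Lambda\uparrow\Z$. Extended by zero, the $M^{(\Lambda)}$ are uniformly bounded and converge strongly to $M$, so $e^{-itM^{(\Lambda)}}\to e^{-itM}$ strongly.
\end{proof}

It remains to see that a light cone for the propagator bounds the asymptotic velocity; compare \cite[Theorem A.1]{ADFS24}.

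\begin{proof}[Proof of Theorem~\ref{thm:xy}]
The matrix $M$ is periodic and $\det a_j=-4\mu_j^2(1-\gamma_j^2)\ne0$, so Theorem~\ref{thm:ballistic} applies to $J=M$. In particular, $v_0=\norm{Q}$ is positive.

Assume \eqref{eq:lr}, fix $v'>v$, and let $\psi$ be finitely supported. By Lemma~\ref{lem:cone}, there is a constant $C_\psi$ such that, for all large $t$ and all $\abs{n}>v't$,
\[
\abs{\psi(t)_n}\le C_\psi e^{-\eta(\abs{n}-vt)}\le C_\psi e^{-\eta(1-v/v')\abs{n}}.
\]
Splitting the sum at $\abs{n}=v't$, we obtain
\[
\norm{X(t)\psi}^2=\sum_nn^2\abs{\psi(t)_n}^2\le(v't)^2\norm{\psi}^2+O(1).
\]
Divide by $t^2$ and let $t\to\infty$ to get $\norm{Q\psi}\le v'\norm{\psi}$. Finitely supported vectors are dense and $v'>v$ was arbitrary, so $\norm{Q}\le v$.
\end{proof}

\subsection{Concluding Remarks}

Lemma~\ref{lem:cone} does not use periodicity. For $v=0$ it says that a zero-velocity Lieb-Robinson bound forces uniform dynamical localization of $M$, which recovers \cite[Theorem 1.5]{DLY15} for XY chains with bounded coefficients.

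In Section~\ref{sec:ballistic}, the invertibility of the $a_n$ served only to exclude eigenvalues of $J$, and any finite bandwidth would do in the dimension count. The same proof therefore gives Theorem~\ref{thm:ballistic} for every periodic self-adjoint band matrix on $\ell^2(\Z)^m$ without eigenvalues.

\end{document}
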